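\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\orb}{\backslash}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Averaging formulas for $n$-valued maps on compact polyhedra}
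\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the averaging formulas of Dekimpe and De Weerdt for the Reidemeister trace, Lefschetz number and Nielsen number of an $n$-valued map from closed manifolds to all compact polyhedra and all finite covers. When the fundamental group is virtually polycyclic and the universal cover has finite-dimensional rational homology, we determine the index of every fixed point class and give closed formulas for the Lefschetz and Nielsen numbers of every $n$-valued map. The space need not be a manifold or aspherical, and its fundamental group may have torsion. Infra-solvmanifolds are the aspherical special case.
\end{abstract}

\maketitle

\section{Introduction}

The fixed points of a self-map $f$ of a compact polyhedron $X$ fall into classes, each of which carries an integer index. The Lefschetz number $L(f)$ is the sum of these indices, the Nielsen number $N(f)$ counts the non-zero ones, and the Reidemeister trace records each index together with its class (see \cite{jiang}). All three invariants are also defined for $n$-valued maps \cite{schirmer2,bdds,staecker}.

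A standard way to compute them is to average over a finite cover. For single-valued maps, see \cite{kll} for the Nielsen number and \cite{ls} for the Reidemeister trace. Combining this method with the product formula of Keppelmann and McCord \cite{km}, Dekimpe and Van den Bussche \cite{dv} computed the Nielsen number of every single-valued map on an infra-solvmanifold.

\medskip

For $n$-valued maps, Staecker \cite{staecker} proved an averaging formula under the assumption that the map lifts to the chosen cover, which can fail for every torus covering the Klein bottle. Dekimpe and De Weerdt \cite{dd} avoided this assumption by averaging coincidence traces of single-valued maps between two different covers. They deduced explicit formulas on infra-nilmanifolds, and later a formula for the Nielsen number on all infra-solvmanifolds \cite{ddsolv}. Recently, Gon\c{c}alves, Mau\'es and Vendr\'uscolo \cite{gmv} wrote the Nielsen number of a non-split $n$-valued map on any closed manifold as a sum of Nielsen coincidence numbers.

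These results are limited in two ways. The coincidence formulas require $X$ to be a closed manifold, and the explicit formulas require it to be aspherical as well.

\medskip

The present paper removes both limitations. We first prove the averaging formulas of \cite{dd} for every compact polyhedron and every finite cover, regular or not (Theorems \ref{thm:RT}, \ref{thm:L} and \ref{thm:N}). If the fundamental group $\pi$ is virtually polycyclic, we also obtain an exact averaging formula for $N(f)$, in which the only topological input is a finite list of homological traces (Theorem \ref{thm:Nexact}).

Our main result is Theorem \ref{thm:main}. It assumes that $\pi$ is virtually polycyclic and that the universal cover $\tilde X$ has finite-dimensional rational homology. A fixed point class is represented by a map $g:\tilde X\to\tilde X$, and we attach to $g$ a matrix $D_g$ that depends only on the induced morphism of fundamental groups. We show that the class has index zero if $\det(I-D_g)=0$, and otherwise has index
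\[
\sgn\det(I-D_g)\cdot\frac{\ell(g)}{|C_g|},
\]
where $\ell(g)$ is the Lefschetz number of $g$ on $H_*(\tilde X;\QQ)$ and $C_g$ is the centraliser of $g$ in $\pi$. This determines the whole Reidemeister trace and leads to closed formulas for $L(f)$ and $N(f)$. If $\pi$ has torsion, the usual average of determinants can be strictly smaller than $N(f)$. Our formula corrects it by one term for each conjugacy class of non-trivial elements of finite order.

Several ingredients come from earlier work. The index for a pair consisting of a map and a finite covering is due to Crabb \cite{crabb1,crabb2}; we include a short construction. The counting argument in Section \ref{sec:RT} adapts that of \cite{dd}, and net subgroups were used for Nielsen numbers in \cite{dv,ddsolv}. For single-valued maps, the index formula is of the same kind as the product formulas for fibre maps in \cite{jiang,ps}, and it is classical when $\pi$ is finite. Our proof does not need a fibration with compact base or fibre. It recovers each individual index from Lefschetz numbers on finite covers, by means of a separability theorem of Lennox and Wilson \cite{lw}. For related counts of twisted conjugacy classes of endomorphisms of virtually polycyclic groups, see Tertooy \cite{tertooy}.

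\section{Lift-factors and the Reidemeister trace}

Polyhedra are connected, and homology has rational coefficients unless others are shown. For an endomorphism $a$ of a finite-dimensional graded vector space, we write $\str(a)=\sum_k(-1)^k\tr(a_k)$. Conjugation by a group element $\alpha$ is denoted by $\tau_\alpha$.

Let $X$ be a compact polyhedron, $p:\tilde X\to X$ its universal cover and $\pi$ the covering group. An $n$-valued map is a continuous map $f:X\to D_n(X)$ to the space of $n$-element subsets of $X$, and $x$ is a fixed point if $x\in f(x)$. We recall the theory of \cite{bdds}, in the notation of \cite{dd}. There are maps $\tilde f_1,\ldots,\tilde f_n:\tilde X\to\tilde X$ with
\[
f(p(\tilde x))=\{p\tilde f_1(\tilde x),\ldots,p\tilde f_n(\tilde x)\}.
\]
They determine a morphism $\sigma:\pi\to\Sigma_n$ and functions $\varphi_i:\pi\to\pi$ by
\[
\tilde f_i\gamma=\varphi_i(\gamma)\tilde f_{\sigma_\gamma^{-1}(i)}.
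\]
The restriction of $\varphi_i$ to $S_i=\{\gamma\in\pi\mid\sigma_\gamma(i)=i\}$ is a morphism.

The \emph{lift-factors} of $f$ are the elements of
\[
\F=\{\alpha\tilde f_i\mid\alpha\in\pi,\ 1\leq i\leq n\}.
\]
This set is closed under composition with elements of $\pi$ on either side. Different pairs $(\alpha,i)$ give maps that differ at every point. Hence
\begin{equation}\label{eq:unique}
\text{each point of $p^{-1}(\Fix f)$ is fixed by exactly one lift-factor.}
\end{equation}
For $g=\alpha\tilde f_i$ we put $\varphi_g=\tau_\alpha\varphi_i:S_i\to\pi$, so that $g\gamma=\varphi_g(\gamma)g$ for $\gamma\in S_i$.

The group $\pi$ acts on $\F$ by conjugation. The orbit $[g]$ of $g=\alpha\tilde f_i$ is the Reidemeister class written $[(\alpha,i)]$ in \cite{dd}. The stabiliser of $g$ is
\[
C_g=\{\gamma\in S_i\mid\varphi_g(\gamma)=\gamma\}.
\]
The fixed point class $p\Fix(g)$ depends only on $[g]$. These classes partition $\Fix f$, and only finitely many are non-empty. We write $\ind(g)$ for the index of $p\Fix(g)$, and call $g$ and $[g]$ \emph{essential} if $\ind(g)\neq0$. Then
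\[
\RT(f,\tilde f)=\sum_{[g]}\ind(g)\,[g],\qquad L(f)=\sum_{[g]}\ind(g),
\]
and $N(f)$ is the number of essential classes.

We use three facts about the index \cite{schirmer1,schirmer2}. The numbers $\ind(g)$ are unchanged by a homotopy of $f$, lifted to the lift-factors. Every $f$ is homotopic to an $n$-valued map with finitely many fixed points. Finally, if $\tilde x\in\Fix(g)$ and $p(\tilde x)$ is an isolated fixed point of $f$, then its index is the ordinary fixed point index $\ind(g;\tilde x)$.

\section{Split lifts and their coincidence index}

Let $\Gamma$ be any finite index subgroup of $\pi$. The set $\Gamma\orb\F$ of cosets $\Gamma g$ has $n[\pi:\Gamma]$ elements, and $\pi$ acts on it from the right.

\begin{df}
A finite index subgroup $S\subseteq\Gamma$ is \emph{admissible for $\Gamma$} if it acts trivially on $\Gamma\orb\F$. Equivalently, $S\subseteq\ker\sigma$ and $\varphi_g(S)\subseteq\Gamma$ for all $g\in\F$.
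\end{df}

Admissible subgroups always exist, since $\Gamma\orb\F$ is finite. If $\Gamma$ is normal, the admissible subgroups that are normal in $\pi$ are the $f$-$\Gamma$-invariant subgroups of \cite{dd}.

From now on, $S$ is admissible for $\Gamma$. Put $\hat X=S\orb\tilde X$ and $\bar X=\Gamma\orb\tilde X$, with projections $p':\tilde X\to\hat X$ and $q:\hat X\to\bar X$. Each $g\in\F$ induces a single-valued map
\[
\bar g:\hat X\to\bar X:S\tilde x\mapsto\Gamma g(\tilde x),
\]
which depends only on $\Gamma g$. For normal $\Gamma$ and $g=\alpha\tilde f_i$, this is the map $\bar\alpha\bar f_i$ of \cite{dd}.

Conjugation by $S$ preserves each coset $\Gamma g$, because
\begin{equation}\label{eq:twisted}
\gamma(\beta g)\gamma^{-1}=\gamma\beta\varphi_g(\gamma)^{-1}g\qquad(\gamma\in S,\ \beta\in\Gamma).
\end{equation}
So the $S$-orbits $[h]_S$ in $\Gamma g$ are the Reidemeister coincidence classes of $\varphi_g:S\to\Gamma$ and the inclusion. By \eqref{eq:unique}, the coincidence set is the disjoint union
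\[
\Coin(\bar g,q)=\bigsqcup_{[h]_S\subseteq\Gamma g}p'\Fix(h),
\]
and each of these classes is open and closed in it.

\medskip

The classical coincidence index is not available on a polyhedron. Since $q$ is a covering, we can use the following substitute (compare \cite{crabb1,crabb2}).

Choose an even integer $m>0$ and an embedding $e:\hat X\to\RR^m$. Choose $0<\eps<1$ such that $\|e(y)-e(y')\|>2\eps$ for distinct points $y,y'$ in a fibre of $q$. If $B$ is the open unit ball, then
\[
j:\hat X\times B\to\bar X\times\RR^m:(y,v)\mapsto(q(y),e(y)+\eps v)
\]
is an open embedding. Let $\bar X^+$ be the one-point compactification of $\bar X\times\RR^m$, which is a compact ENR, and let $\theta(v)=v/(1-\|v\|)$. For a map $u:\hat X\to\bar X$, define $u^+:\bar X^+\to\bar X^+$ by
\[
u^+(j(y,v))=(u(y),\theta(v)),
\]
and send all other points to $\infty$.

The map $\theta-\eps\id:B\to\RR^m$ is an orientation-preserving homeomorphism. Hence each $y\in\Coin(u,q)$ gives exactly one fixed point $j(y,v)$ of $u^+$, and this identifies $\Coin(u,q)$ with $\Fix(u^+)\setminus\{\infty\}$. For an open and closed subset $A$ of $\Coin(u,q)$, we define $\ind(u,q;A)$ as the fixed point index of $u^+$ at the corresponding set. It inherits additivity and homotopy invariance from the fixed point index \cite[Chapter VII]{dold}. Put $L(u,q)=\ind(u,q;\Coin(u,q))$.

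\begin{lem}\label{lem:index}
Let $u:\hat X\to\bar X$ be a map.
\begin{itemize}
\item[(i)] If $y$ is an isolated coincidence point and $s$ is a local section of $q$ through $y$, then $\ind(u,q;y)=\ind(us;q(y))$.
\item[(ii)] $L(u,q)=\str(u_*q^!)$, where $q^!:H_*(\bar X)\to H_*(\hat X)$ is the transfer.
\end{itemize}
\end{lem}

\begin{proof}
(i) Near the fixed point corresponding to $y$, we have
\[
u^+(z,w)=\bigl(us(z),\,\theta((w-es(z))/\eps)\bigr).
\]
On a small neighbourhood, deform $es(z)$ linearly to the constant $e(y)$. The fixed point set does not change, since the first coordinate forces $z=q(y)$. The result is the product of $us$ with a map whose only fixed point has index $(-1)^m=1$. Now apply multiplicativity of the index.

(ii) The map $u^+$ is the collapse onto the image of $j$, followed by the $m$-fold suspension of $u$. Under the suspension isomorphisms, the collapse induces $q^!$ \cite[Section 4.1]{adams}. As $m$ is even, $L(u^+)=1+\str(u_*q^!)$. The point $\infty$ has index $1$, because $u^+$ is constant near it. The Lefschetz--Hopf theorem gives the result.
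\end{proof}

We define
\[
\RT(\bar g,q)=\sum_{[h]_S\subseteq\Gamma g}\ind(\bar g,q;p'\Fix(h))\,[h]_S,
\]
and let $N(\bar g,q)$ be the number of non-zero terms. Lemma \ref{lem:ind} below shows that the coefficients do not depend on $e$ or $\eps$. If $\bar X$ is a closed orientable manifold, they agree with those used in \cite{dd}, by Lemma \ref{lem:index}(i) and homotopy invariance.

\section{Averaging the Reidemeister trace}\label{sec:RT}

Let $r$ be the linear map sending $[h]_S$ to $[h]$. It combines the maps $\hat r_i^\alpha$ of \cite{dd}. The following result contains \cite[Theorem 4.1]{dd}.

\begin{thm}\label{thm:RT}
Let $f$ be an $n$-valued map of a compact polyhedron, $\Gamma$ a finite index subgroup of $\pi$, and $S$ admissible for $\Gamma$. Then
\[
\RT(f,\tilde f)=\frac1{[\pi:S]}\sum_{\Gamma g\in\Gamma\orb\F}r(\RT(\bar g,q)).
\]
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:ind}
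For every $h\in\Gamma g$,
\[
\ind(\bar g,q;p'\Fix(h))=[C_h:C_h\cap S]\,\ind(h).
\]
\end{lem}

\begin{proof}
A homotopy of $f$ leaves $\sigma$ and the $\varphi_i$ unchanged and induces a homotopy of $\bar g$. Both sides are invariant, so we may assume that $\Fix f$ is finite.

Let $\tilde x\in\Fix(h)$. Then $\gamma\tilde x\in\Fix(h)$ if and only if $\gamma^{-1}h\gamma$ fixes $\tilde x$. By \eqref{eq:unique}, this means $\gamma\in C_h$. Thus
\[
p\Fix(h)=C_h\orb\Fix(h),\qquad p'\Fix(h)=(C_h\cap S)\orb\Fix(h),
\]
and the projection from the second set to the first is $[C_h:C_h\cap S]$-to-one. By Lemma \ref{lem:index}(i), the coincidence point $p'(\tilde x)$ has index $\ind(h;\tilde x)$, which is also the index of the fixed point $p(\tilde x)$.
\end{proof}

\begin{lem}\label{lem:orbits}
Let a group $P$ act transitively on a set $\Omega$, with stabilisers $P_\omega$, and let $Q\subseteq P$ have finite index. As $\omega$ runs over representatives of the $Q$-orbits,
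\[
\sum_\omega[P_\omega:P_\omega\cap Q]=[P:Q].
\]
\end{lem}

\begin{proof}
Fix $\omega_0\in\Omega$. The $Q$-orbit of $\omega=\gamma\omega_0$ corresponds to the $P_{\omega_0}$-orbit of $Q\gamma$ in $Q\orb P$. The latter has $[P_\omega:P_\omega\cap Q]$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RT}]
Every $S$-orbit in $\F$ lies in exactly one coset of $\Gamma$. By Lemma \ref{lem:ind}, the coefficient of a class $[g_0]$ in the sum on the right is therefore
\[
\ind(g_0)\sum_{[h]_S\subseteq[g_0]}[C_h:C_h\cap S].
\]
By Lemma \ref{lem:orbits}, this equals $[\pi:S]\ind(g_0)$.
\end{proof}

\section{Averaging the Lefschetz number}

\begin{thm}\label{thm:L}
In the setting of Theorem \ref{thm:RT},
\[
L(f)=\frac1{[\pi:S]}\sum_{\Gamma g\in\Gamma\orb\F}L(\bar g,q)=\frac1{[\pi:S]}\sum_{\Gamma g\in\Gamma\orb\F}\str(\bar g_*q^!).
\]
\end{thm}

\begin{proof}
Add up the coefficients in Theorem \ref{thm:RT} and use Lemma \ref{lem:index}(ii).
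\end{proof}

We will also need to know what a single term measures. If $\Gamma$ is normal, $\pi$ acts on $\Gamma\orb\F$ by conjugation. Let $P_g$ be the stabiliser of $\Gamma g$; it contains $S$.

\begin{lem}\label{lem:term}
If $\Gamma$ is normal, then
\[
L(\bar g,q)=[P_g:S]\sum_{[h]\,:\,[h]\cap\Gamma g\neq\emptyset}\ind(h).
\]
\end{lem}

\begin{proof}
A class that meets $\Gamma g$ does so in a single $P_g$-orbit, and $C_h\subseteq P_g$ for $h\in\Gamma g$. Apply Lemma \ref{lem:ind}, and then Lemma \ref{lem:orbits} to each such orbit.
\end{proof}

\section{Averaging the Nielsen number}

The inequality of \cite[Theorem 6.1]{dd} carries over as follows.

\begin{thm}\label{thm:N}
In the setting of Theorem \ref{thm:RT},
\[
N(f)\geq\frac1{[\pi:S]}\sum_{\Gamma g\in\Gamma\orb\F}N(\bar g,q).
\]
Equality holds if and only if $C_h\subseteq S$ for every essential $h\in\F$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:ind}, the sum on the right counts the $S$-orbits of essential lift-factors. By Lemma \ref{lem:orbits}, $[\pi:S]N(f)$ counts the same orbits with weights $[C_h:C_h\cap S]\geq1$.
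\end{proof}

A weighted average gives an equality for every space with virtually polycyclic fundamental group. The right-hand side below is an $n$-valued version of the mod $\Gamma$ Nielsen number of \cite{jiang}.

\begin{thm}\label{thm:Nexact}
If $\Gamma$ is normal, then
\[
N(f)\geq\frac1{[\pi:S]}\sum_{\substack{\Gamma g\in\Gamma\orb\F\\ \str(\bar g_*q^!)\neq0}}[P_g:S].
\]
If $\pi$ is virtually polycyclic, there is a finite index subgroup $\Gamma_f$ such that equality holds for all finite index normal subgroups $\Gamma\subseteq\Gamma_f$ and all admissible $S$.
\end{thm}

We use the theorem of Lennox and Wilson \cite{lw}: in a virtually polycyclic group, the product of two subgroups is closed in the profinite topology. For $n=1$, the next lemma is twisted conjugacy separability (compare \cite{ft}). The translation into double cosets also appears in \cite{tertooy2}.

\begin{lem}\label{lem:sep}
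Suppose $\pi$ is virtually polycyclic and $[g]\neq[h]$. Then $\Gamma g\cap[h]=\emptyset$ for some finite index normal subgroup $\Gamma$.
\end{lem}

\begin{proof}
Write $g=\alpha\tilde f_i$. If $[h]$ does not meet $\pi g$, take $\Gamma=\pi$. Otherwise we may assume $h=\beta g$, and then
\[
[h]\cap\pi g=\Omega g,\qquad\Omega=\{\gamma\beta\varphi_g(\gamma)^{-1}\mid\gamma\in S_i\}.
\]
In $\pi\times\pi$, let $\Delta$ be the diagonal and let $\Delta'=\{(\gamma,\varphi_g(\gamma))\mid\gamma\in S_i\}$. We have $x\in\Omega$ if and only if $(x,1)\in\Delta'(\beta,1)\Delta$. This double coset is a translate of a product of two subgroups, so it is closed. Hence $\Omega$ is closed in $\pi$. Since $1\notin\Omega$, some finite index normal subgroup misses $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Nexact}]
By Lemma \ref{lem:term}, $L(\bar g,q)$ is constant on each conjugation orbit in $\Gamma\orb\F$. The orbit of $\Gamma g$ has $[\pi:P_g]$ elements. So the right-hand side counts the orbits for which the indices of the classes above them have non-zero sum. Each such orbit lies below an essential class, which proves the inequality.

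Equality holds if distinct essential classes lie above distinct orbits. Take for $\Gamma_f$ the intersection of the subgroups given by Lemma \ref{lem:sep} for the finitely many pairs of distinct essential classes.
\end{proof}

\section{Net pairs}

This section is purely algebraic. Let $G$ be a group with a finitely generated torsion-free nilpotent normal subgroup $K$, such that $A=G/K$ is free abelian of finite rank. Let $\kk$ be the Lie algebra of the rational Mal'cev completion of $K$, and put
\[
V(G,K)=(A\otimes\QQ)\oplus\kk.
\]
Conjugation defines an action $\Ad$ of $G$ on this space.

Fix a torsion-free subgroup $E\subseteq\CC^*$. We call a finite-dimensional complex $G$-module \emph{net} if its composition factors are one-dimensional and given by characters $G/K\to E$. Subquotients and tensor products of net modules are net. The pair $(G,K)$ is \emph{net} if $\kk\otimes\CC$ is a net module.

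Throughout this section, $(G,K)$ is net, $\iota:S\to G$ is the inclusion of a finite index subgroup, and $\psi:S\to G$ is a morphism with $\psi(S\cap K)\subseteq K$. Then $\psi$ induces an endomorphism $\psi_*=\psi_A\oplus\psi_\kk$ of $V(G,K)$.

We will use the following form of the Hopf trace formula. Let $a,b$ be morphisms between two first quadrant spectral sequences whose second pages have finite total dimension. If $b$ is bijective on the second page, then it is bijective on the limit, and $\str(ab^{-1})$ has the same value on the second page and on the limit. In the same way, $\str(ab^{-1})$ is additive in long exact sequences.

\begin{lem}\label{lem:homology}
Let $W$ be a net module and $F:W\to W$ a linear map with $F(\gamma w)=\psi(\gamma)F(w)$ for $\gamma\in S$. Then $\iota_*:H_*(S;W)\to H_*(G;W)$ is an isomorphism of finite-dimensional spaces, and
\[
\str\bigl((\psi,F)_*\iota_*^{-1}\bigr)=\det(I-\psi_*)\,\tr F.
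\]
\end{lem}

\begin{proof}
We start with a reduction. Let $Q$ be $K$ or $G$, and suppose $Q$ acts unipotently on $W$. Let $J$ and $J'$ be the augmentation ideals of $\CC Q$ and $\CC[S\cap Q]$. Each $x\in Q$ has a power $x^k\in S$ with $k\geq1$, and $x-1$ acts on $W$ as a polynomial without constant term in $x^k-1$. So $J$ and $J'$ have the same image in $\operatorname{End}(W)$. It follows that $F$ preserves the finite filtration of $W$ by the $G$-submodules $J^lW$. By additivity, it suffices to treat its quotients, on which $Q$ acts trivially.

\emph{The case $K=1$.} Decompose $W=\bigoplus_\lambda W_\lambda$ into generalised weight spaces, with $\lambda:A\to E$. Since $E$ is torsion-free, a character $\lambda\neq1$ is non-trivial on every finite index subgroup. For such $\lambda$ there is $\gamma\in S$ for which $\gamma-1$ is invertible on $W_\lambda$. As $\gamma$ is central, it acts trivially on homology, so $H_*(S;W_\lambda)=H_*(G;W_\lambda)=0$.

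Let $F_\lambda:W_\lambda\to W_\lambda$ be the diagonal blocks of $F$. They have the same equivariance as $F$, and only $F_1$ contributes in homology. We apply the reduction to $W_1$ with $Q=G$. For a trivial module $W'$ we have $H_k(G;W')=\bigwedge^k(A\otimes\CC)\otimes W'$. Therefore $\iota_*$ is bijective and
\[
\str\bigl((\psi,F)_*\iota_*^{-1}\bigr)=\det(I-\psi_*)\,\tr F_1.
\]
If the determinant is zero, we are done. Otherwise the elements $\gamma\psi(\gamma)^{-1}$, $\gamma\in S$, form a finite index subgroup of $A$. If $F_\lambda\neq0$, equivariance gives $\lambda(\gamma)=\lambda(\psi(\gamma))$ for all $\gamma\in S$, and hence $\lambda=1$. So $\tr F=\tr F_1$.

\emph{The general case.} By the reduction, we may assume that $K$ acts trivially on $W$. Nomizu's theorem \cite{nomizu} gives an isomorphism $H_*(K;\CC)\cong H_*(\kk\otimes\CC)$, natural for morphisms of finitely generated torsion-free nilpotent groups. Hence the inclusion identifies $H_k(S\cap K;W)$ with
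\[
M_k=H_k(K;W)=H_k(\kk)\otimes W.
\]
This is a subquotient of $\bigwedge^k\kk\otimes W$, so it is a net $A$-module. The pair $(\psi,F)$ induces on it the map $H_k(\psi_\kk)\otimes F$.

Both $\iota$ and $(\psi,F)$ induce morphisms from the Hochschild--Serre spectral sequence of $S\cap K\subseteq S$ to that of $K\subseteq G$. Apply the first case to each $M_k$. We find that $\iota_*$ is bijective and that the required trace is
\[
\det(I-\psi_A)\,\str\bigl(H_*(\psi_\kk)\bigr)\,\tr F.
\]
The Hopf trace formula on the complex $\bigwedge^*\kk$ shows that the middle factor is $\det(I-\psi_\kk)$.
\end{proof}

Inner automorphisms act trivially on $H_*(G;\CC)$. Taking $W=\CC$ and $F=\id$, we get
\begin{equation}\label{eq:constant}
\det(I-\Ad(\beta)\psi_*)=\det(I-\psi_*)\qquad\text{for all }\beta\in G.
\end{equation}
Identities of this type go back to \cite{km}; see also \cite{dv,ddsolv}.

\begin{lem}\label{lem:count}
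If $\det(I-\psi_*)\neq0$, then the action $\gamma\cdot\beta=\gamma\beta\psi(\gamma)^{-1}$ of $S$ on $G$ is free and has $[G:S]\,|\det(I-\psi_*)|$ orbits.
\end{lem}

\begin{proof}
Put $G_0=G$. For $j\geq1$, let $G_j$ be the isolator in $K$ of the $j$-th term of the lower central series of $K$. The groups $A_j=G_j/G_{j+1}$ are lattices in the successive quotients of a filtration of $V(G,K)$ preserved by $\psi_*$ and $\Ad$. Let $B_j$ be the image of $S\cap G_j$ in $A_j$, and let $\delta_j(\beta)$ be the determinant of $I-\Ad(\beta)\psi_*$ on $A_j\otimes\QQ$.

The pairs $(G/G_j,K/G_j)$, $j\geq1$, are net. Applying \eqref{eq:constant} to them shows that all products $\delta_0(\beta)\cdots\delta_{j-1}(\beta)$ are independent of $\beta$. They are non-zero, so each $\delta_j(\beta)$ is a non-zero constant $\delta_j$.

The action of $S$ descends to each $G/G_j$. Assume by induction that all its stabilisers there equal $S\cap G_j$; this is clear for $j=0$. The orbits in $G/G_{j+1}$ above the orbit of $G_j\beta$ correspond to the orbits of $S\cap G_j$ on the fibre $A_j\beta$. An element with image $b\in B_j$ acts on this fibre as translation by $(I-\Ad(\beta)\psi_*)b$. So there are $[A_j:B_j]\,|\delta_j|$ such orbits, and the stabilisers equal $S\cap G_{j+1}$. The lemma follows, since $\prod_j[A_j:B_j]=[G:S]$, $\prod_j\delta_j=\det(I-\psi_*)$, and $G_j=1$ for large $j$.
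\end{proof}

\section{Polyhedra with virtually polycyclic fundamental group}

In this section we assume that
\begin{equation}\label{eq:hyp}
\text{$\pi$ is virtually polycyclic and $\dim H_*(\tilde X)<\infty$.}
\end{equation}
This holds for infra-solvmanifolds, and more generally for bundles over them whose fibre is a compact polyhedron with finite fundamental group. By the Cheeger--Gromoll theorem \cite{cg}, it also holds for all closed manifolds of non-negative Ricci curvature.

We use three standard facts from \cite{segal}. A virtually polycyclic group has a finite index subgroup that is an extension of a torsion-free nilpotent group by a free abelian group. It has finitely many conjugacy classes of elements of finite order. A solvable linear group over $\CC$ is virtually triangularisable.

For a finite index subgroup $\Gamma\subseteq\pi$, let $K_\Gamma$ be the kernel of $\Gamma\to H_1(\Gamma;\QQ)$.

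\begin{df}
A finite index normal subgroup $\Gamma\subseteq\pi$ is \emph{net for $X$} if $K_\Gamma$ is torsion-free nilpotent and, for some torsion-free $E\subseteq\CC^*$, the pair $(\Gamma,K_\Gamma)$ and the module $H_*(\tilde X;\CC)$ are net.
\end{df}

\begin{lem}\label{lem:net}
There is a subgroup $\Gamma$ that is net for $X$. For any such $\Gamma$, every finite index subgroup $S\subseteq\Gamma$ satisfies $K_S=S\cap K_\Gamma$, and is net for $X$ if it is normal in $\pi$.
\end{lem}

\begin{proof}
Choose a finite index subgroup of $\pi$ that is an extension of a torsion-free nilpotent group by a free abelian group. Among its finite index subgroups that are normal in $\pi$, choose $\Gamma'$ with maximal first Betti number. This is possible because these numbers are bounded by the Hirsch length. The group $K_{\Gamma'}$ is torsion-free nilpotent; let $\kk$ be its Lie algebra.

A finite index subgroup of $\Gamma'$ acts triangularly on $(\kk\oplus H_*(\tilde X))\otimes\CC$. The diagonal entries generate a finitely generated abelian group, which has a torsion-free subgroup $E$ of finite index. So there is a finite index subgroup $\Gamma\subseteq\Gamma'$, normal in $\pi$, which acts triangularly with diagonal entries in $E$. These diagonal characters vanish on $K_\Gamma$, since $E$ is torsion-free. By maximality, the surjection $H_1(\Gamma;\QQ)\to H_1(\Gamma';\QQ)$ is bijective. Hence $K_\Gamma=\Gamma\cap K_{\Gamma'}$ has Lie algebra $\kk$, and $\Gamma$ is net for $X$.

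For the second statement, Lemma \ref{lem:homology} with $\psi=\iota$ and $W=\CC$ shows that $H_1(S;\QQ)\to H_1(\Gamma;\QQ)$ is bijective. So $K_S=S\cap K_\Gamma$, and the remaining conditions follow by restriction.
\end{proof}

Fix a subgroup $\Gamma$ that is net for $X$; it can be chosen without reference to $f$. Put $K=K_\Gamma$ and $V=V(\Gamma,K)$. The group $\pi$ acts on $V$ by conjugation, and we again denote this action by $\Ad$.

Let $S$ be admissible for $\Gamma$. For $g\in\F$, the morphism $\varphi_g:S\to\Gamma$ maps $S\cap K=K_S$ into $K$. It therefore induces an endomorphism $D_g$ of $V$. By Lemma \ref{lem:net}, neither $V$ nor $D_g$ changes when $\Gamma$ and $S$ are made smaller. For $\alpha\in\pi$ we have
\[
D_{\alpha g}=\Ad(\alpha)D_g,\qquad D_{g\alpha}=D_g\Ad(\alpha).
\]
We put
\[
d(g)=\det(I-D_g),\qquad\ell(g)=\str\bigl(g_*:H_*(\tilde X)\to H_*(\tilde X)\bigr).
\]

Let $T$ be a set of representatives for the conjugacy classes of elements of finite order in $\pi$, including $1$. For $\gamma\in T$, let $Z_\gamma$ be its centraliser in $\pi$, put $\Gamma_\gamma=\Gamma\cap Z_\gamma$, and let $V^\gamma$ be the fixed space of $\Ad(\gamma)$. Let $\F^\gamma$ be the set of lift-factors commuting with $\gamma$. This set is a union of at most $n$ cosets $Z_\gamma g$, so $\Gamma_\gamma\orb\F^\gamma$ is finite. For $g\in\F^\gamma$, the map $D_g$ preserves $V^\gamma$.

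\begin{thm}\label{thm:main}
Let $f$ be an $n$-valued map of a compact polyhedron $X$ satisfying \eqref{eq:hyp}, and let $\Gamma$ be net for $X$.
\begin{itemize}
\item[(i)] If $d(g)=0$, then $\ind(g)=0$. If $d(g)\neq0$, then $C_g$ is finite and $\ind(g)=\sgn(d(g))\,\ell(g)/|C_g|$. Thus
\[
\RT(f,\tilde f)=\sum_{[g]\,:\,d(g)\neq0}\sgn(d(g))\,\frac{\ell(g)}{|C_g|}\,[g].
\]
\item[(ii)] The Lefschetz number is
\[
L(f)=\frac1{[\pi:\Gamma]}\sum_{i=1}^n\sum_{\bar\alpha\in\pi/\Gamma}d(\alpha\tilde f_i)\,\ell(\alpha\tilde f_i).
\]
\item[(iii)] The Nielsen number is
\[
N(f)=\sum_{\gamma\in T}\frac1{[Z_\gamma:\Gamma_\gamma]}\sum_{\substack{\Gamma_\gamma g\in\Gamma_\gamma\orb\F^\gamma\\ d(g)\ell(g)\neq0}}\bigl|\det(I-D_g|_{V^\gamma})\bigr|.
\]
In particular, if $\pi$ is torsion-free, then
\[
N(f)=\frac1{[\pi:\Gamma]}\sum_{i=1}^n\sum_{\substack{\bar\alpha\in\pi/\Gamma\\ \ell(\alpha\tilde f_i)\neq0}}\bigl|\det(I-\Ad(\alpha)D_{\tilde f_i})\bigr|.
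\]
\end{itemize}
In (ii) and (iii), the summands do not depend on the coset representatives.
\end{thm}

We need two more lemmas.

\begin{lem}\label{lem:Lgq}
For all $g\in\F$ we have $L(\bar g,q)=[\Gamma:S]\,d(g)\,\ell(g)$.
\end{lem}

\begin{proof}
Consider the Cartan--Leray spectral sequences \cite[Chapter VII]{brown}
\[
H_j(S;H_k(\tilde X;\CC))\Rightarrow H_{j+k}(\hat X;\CC),\qquad
H_j(\Gamma;H_k(\tilde X;\CC))\Rightarrow H_{j+k}(\bar X;\CC).
\]
The equivariant maps $(\iota,\id)$ and $(\varphi_g,g)$ induce morphisms between them, with limits $q_*$ and $\bar g_*$. Apply Lemma \ref{lem:homology} to each $W=H_k(\tilde X;\CC)$, with $F=g_*$. It shows that $q_*$ is bijective and that $\str(\bar g_*q_*^{-1})=d(g)\ell(g)$. Since $q_*q^!$ is multiplication by $[\Gamma:S]$, we have $q^!=[\Gamma:S]\,q_*^{-1}$. Now use Lemma \ref{lem:index}(ii).
\end{proof}

In particular, $d\ell$ is constant on each coset $\Gamma g$. The same is true of $d$, by \eqref{eq:constant}.

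\begin{lem}\label{lem:centraliser}
For $\gamma\in T$, the pair $(\Gamma_\gamma,K\cap\Gamma_\gamma)$ is net, and the inclusion identifies $V(\Gamma_\gamma,K\cap\Gamma_\gamma)$ with $V^\gamma$.
\end{lem}

\begin{proof}
The fixed subgroup of $\tau_\gamma$ in the rational Mal'cev completion of $K$ is $\exp(\kk^\gamma)$, and each of its elements has a positive power in $K$. So $K\cap\Gamma_\gamma$ has Lie algebra $\kk^\gamma$. This is a $\Gamma_\gamma$-submodule of $\kk$, so the pair is net.

It remains to show that the image of $\Gamma_\gamma$ in $A=\Gamma/K$ has finite index in the fixed subgroup $A^\gamma$. Let $Q\subseteq\Gamma$ be the preimage of $A^\gamma$. It acts by conjugation on the set of $K$-conjugacy classes of elements of finite order in $K\gamma$. This set is finite, because $K$ has finite index in the virtually polycyclic group $K\langle\gamma\rangle$. The stabiliser of the class of $\gamma$ is $K\Gamma_\gamma$, which therefore has finite index in $Q$.
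\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) follows from Theorem \ref{thm:L} and Lemma \ref{lem:Lgq}.

(i) The statement does not involve $\Gamma$. By Lemma \ref{lem:net}, we may therefore replace $\Gamma$ by any smaller finite index normal subgroup of $\pi$, with a new admissible $S$.

Suppose $d(g)=0$. There are finitely many essential classes, so by Lemma \ref{lem:sep} we may assume that $\Gamma g$ meets no essential class different from $[g]$. Lemmas \ref{lem:term} and \ref{lem:Lgq} then give
\[
[P_g:S]\ind(g)=L(\bar g,q)=0.
\]

Suppose $d(g)\neq0$. By \eqref{eq:twisted} and Lemma \ref{lem:count}, $S$ acts freely on $\Gamma g$ with $[\Gamma:S]\,|d(g)|$ orbits. Hence $C_g\cap S=1$, so $C_g$ is finite. Moreover, $\Gamma g$ meets only finitely many classes. By Lemma \ref{lem:sep}, we can shrink $\Gamma$ so that $\Gamma g\subseteq[g]$, and Lemma \ref{lem:count} applies again to the new pair. Every $h\in\Gamma g$ now satisfies $\ind(h)=\ind(g)$, $|C_h|=|C_g|$ and $C_h\cap S=1$. Summing Lemma \ref{lem:ind} over the $S$-orbits gives
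\[
L(\bar g,q)=[\Gamma:S]\,|d(g)|\,|C_g|\,\ind(g).
\]
Comparison with Lemma \ref{lem:Lgq} proves (i).

(iii) We return to the given $\Gamma$. By (i), the set of essential lift-factors is
\[
\E=\{g\in\F\mid d(g)\ell(g)\neq0\}.
\]
It is a union of cosets of $\Gamma$. Under conjugation, $S$ acts freely on it, and $\pi$ acts with finite stabilisers and $N(f)$ orbits.

We use a Cauchy--Frobenius count. Let $\pi$ act by simultaneous conjugation on the pairs $(g,\gamma)$ with $g\in\E$ and $\gamma\in C_g$. Give each orbit the weight $1/|C_g\cap Z_\gamma|$, where $Z_\gamma$ is the centraliser of $\gamma$. The orbits above a class $[g]$ correspond to the conjugacy classes of the finite group $C_g$, and their weights add up to $1$ by the class equation. Grouping the orbits by the conjugacy class of $\gamma$ instead, we obtain
\[
N(f)=\sum_{\gamma\in T}\ \sum_g\frac1{|C_g\cap Z_\gamma|},
\]
where $g$ runs over representatives of the $Z_\gamma$-orbits in $\E^\gamma=\E\cap\F^\gamma$.

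Fix $\gamma\in T$ and put $S'=S\cap Z_\gamma$. By Lemma \ref{lem:orbits}, the $Z_\gamma$-orbit of $g\in\E^\gamma$ splits into $[Z_\gamma:S']/|C_g\cap Z_\gamma|$ orbits of $S'$. So the inner sum equals the number of $S'$-orbits in $\E^\gamma$, divided by $[Z_\gamma:S']$.

The set $\E^\gamma$ is a union of cosets $\Gamma_\gamma g$. For $g\in\E^\gamma$ and $s\in S'$, both $g$ and $gs=\varphi_g(s)g$ commute with $\gamma$, so $\varphi_g(s)\in\Gamma_\gamma$. By Lemma \ref{lem:centraliser}, the morphism $\varphi_g:S'\to\Gamma_\gamma$ induces $D_g|_{V^\gamma}$. Since $d(g)\neq0$, this map does not have $1$ as an eigenvalue. By Lemma \ref{lem:count}, the coset $\Gamma_\gamma g$ consists of
\[
[\Gamma_\gamma:S']\,\bigl|\det(I-D_g|_{V^\gamma})\bigr|
\]
orbits of $S'$. In particular, this number does not depend on the representative $g$. Summing over the cosets and dividing by $[Z_\gamma:S']$ gives the formula. If $\pi$ is torsion-free, then $T=\{1\}$.
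\end{proof}

\begin{rmk}
If $\pi$ is torsion-free and \eqref{eq:hyp} holds, then $C_g=1$ for every essential $g$. So Theorem \ref{thm:N} is an equality for every finite cover and every admissible subgroup.

If $X$ is aspherical, then moreover $\ell(g)=1$ for all $g$, and $N(f)$ is the plain average of the numbers $|d(\alpha\tilde f_i)|$. Up to the choice of the finite index subgroup, this is the formula for infra-solvmanifolds of \cite{dv,ddsolv}. For an infra-nilmanifold, the subgroup of pure translations is net for $X$ with $E=1$, and we recover the formulas of \cite[Section 7]{dd}.
\end{rmk}

\begin{rmk}
The homological condition in \eqref{eq:hyp} cannot be omitted, even from the first assertion of Theorem \ref{thm:main}(i). For the identity of $S^1\vee S^2$ we have $d(g)=0$ for all $g$, but one class has index $\chi(S^1\vee S^2)=1$. Such spaces are still covered by Theorem \ref{thm:Nexact}.
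\end{rmk}

\begin{ex}
Let $Y$ be a simply connected compact polyhedron with a free simplicial involution $\vartheta$. The infinite dihedral group $\pi=\langle t,s\rangle$ acts freely on $\RR\times Y$ by
\[
t(x,y)=(x+1,y),\qquad s(x,y)=(-x,\vartheta y).
\]
Let $X$ be the quotient. It need not be a manifold. For the antipodal map of $Y=S^2$ it is $\RR P^3\#\RR P^3$.

Take $m\in\ZZ$ and a map $k:Y\to Y$ commuting with $\vartheta$. For $j\in\ZZ$, put
\[
g_j(x,y)=\Bigl(\frac{mx+j}{n},\,k(y)\Bigr).
\]
Then $tg_j=g_{j+n}$, $g_jt=g_{j+m}$ and $g_js=sg_{-j}$. Since $\vartheta$ is free, the points $g_1(x,y),\ldots,g_n(x,y)$ lie in distinct $\pi$-orbits. So these maps define an $n$-valued map $f$ of $X$, which does not split if $n\nmid m$. Its lift-factors are the maps $g_j$ and $sg_j$.

The subgroup $\Gamma=\langle t\rangle$ is net for $X$, with $V=\QQ$, and
\[
d(g_j)=1-\frac mn,\quad\ell(g_j)=L(k),\qquad d(sg_j)=1+\frac mn,\quad\ell(sg_j)=L(\vartheta k).
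\]
Each of the two families consists of $n$ cosets of $\Gamma$. Theorem \ref{thm:main}(ii) gives
\[
L(f)=\tfrac12\bigl((n-m)L(k)+(n+m)L(\vartheta k)\bigr).
\]

We can take $T=\{1,s,ts\}$. For $\gamma=s$ and $\gamma=ts$ we have $|Z_\gamma|=2$, $\Gamma_\gamma=1$ and $V^\gamma=0$. Moreover $\F^s=\{g_0,sg_0\}$. The set $\F^{ts}$ is $\{g_{(n-m)/2},\,sg_{-(n+m)/2}\}$ if $n-m$ is even, and is empty otherwise. Put $c=2$ in the first case and $c=1$ in the second. Theorem \ref{thm:main}(iii) gives
\[
N(f)=\eps_+\,\frac{|n-m|+c}{2}+\eps_-\,\frac{|n+m|+c}{2},
\]
where $\eps_+=1$ if $(n-m)L(k)\neq0$, $\eps_-=1$ if $(n+m)L(\vartheta k)\neq0$, and each is $0$ otherwise.

For instance, take $Y=S^2$, $n=2$, $m=1$ and $k$ of degree $3$. We obtain a non-split $2$-valued map of $\RR P^3\#\RR P^3$ with $L(f)=-1$ and $N(f)=3$. The plain average of the absolute determinants is only $2$.
\end{ex}

\begin{thebibliography}{99}

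\bibitem{adams} J. F. Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies 90, Princeton University Press, 1978.

\bibitem{brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{bdds} R. F. Brown, C. Deconinck, K. Dekimpe and P. C. Staecker, \emph{Lifting classes for the fixed point theory of $n$-valued maps}, Topology Appl. 274 (2020); arXiv:1711.02722.

\bibitem{cg} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{crabb1} M. C. Crabb, \emph{Lefschetz indices for $n$-valued maps}, J. Fixed Point Theory Appl. 17 (2015), 153--186.

\bibitem{crabb2} M. C. Crabb, \emph{Nielsen-Reidemeister indices for multivalued maps}, Bull. Belg. Math. Soc. Simon Stevin 24 (2017), 483--499.

\bibitem{dd} K. Dekimpe and L. De Weerdt, \emph{Averaging formulas for the Reidemeister trace, Lefschetz and Nielsen numbers of $n$-valued maps}, J. Fixed Point Theory Appl. 27 (2025).

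\bibitem{ddsolv} K. Dekimpe and L. De Weerdt, \emph{Nielsen numbers of $n$-valued maps on infra-solvmanifolds}, arXiv:2506.13438.

\bibitem{dv} K. Dekimpe and I. Van den Bussche, \emph{An averaging formula for Nielsen numbers on infra-solvmanifolds}, arXiv:2008.09432.

\bibitem{dold} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{ft} A. Fel'shtyn and E. Troitsky, \emph{Twisted Burnside--Frobenius theory for discrete groups}, J. Reine Angew. Math. 613 (2007), 193--210.

\bibitem{gmv} D. L. Gon\c{c}alves, B. Mau\'es and D. Vendr\'uscolo, \emph{A study of $n$-valued non-split maps and applications}, arXiv:2609.34013.

\bibitem{jiang} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{km} E. C. Keppelmann and C. K. McCord, \emph{The Anosov theorem for exponential solvmanifolds}, Pacific J. Math. 170 (1995), 143--159.

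\bibitem{kll} S. W. Kim, J. B. Lee and K. B. Lee, \emph{Averaging formula for Nielsen numbers}, Nagoya Math. J. 178 (2005), 37--53.

\bibitem{ls} J. B. Lee and P. C. Staecker, \emph{An averaging formula for the coincidence Reidemeister trace}, arXiv:1610.09035.

\bibitem{lw} J. C. Lennox and J. S. Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. (Basel) 33 (1979), 305--309.

\bibitem{nomizu} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.

\bibitem{ps} K. Ponto and M. Shulman, \emph{The multiplicativity of fixed point invariants}, Algebr. Geom. Topol. 14 (2014), 1275--1306.

\bibitem{schirmer1} H. Schirmer, \emph{Fix-finite approximation of $n$-valued multifunctions}, Fund. Math. 121 (1984), 73--80.

\bibitem{schirmer2} H. Schirmer, \emph{An index and a Nielsen number for $n$-valued multifunctions}, Fund. Math. 124 (1984), 207--219.

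\bibitem{segal} D. Segal, \emph{Polycyclic groups}, Cambridge Tracts in Math. 82, Cambridge University Press, 1983.

\bibitem{staecker} P. C. Staecker, \emph{The Reidemeister trace of an $n$-valued map}, arXiv:2111.08467.

\bibitem{tertooy2} S. Tertooy, \emph{A Hirsch length inequality}, arXiv:2608.16850.

\bibitem{tertooy} S. Tertooy, \emph{Taming Reidemeister zeta functions on virtually polycyclic groups}, arXiv:2609.24935.

\end{thebibliography}

\end{document}
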